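\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage,titlesec,hyperref}
\titleformat{\section}{\normalsize\bfseries}{\thesection}{1em}{}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}
\newtheorem{Exa}[subsection]{Example}
\newtheorem{Rem}[subsection]{Remark}
\newtheorem{Par}[subsection]{}

\newcommand{\bref}[1]{\textnormal{\textbf{\ref{#1}}}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
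\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bt}{\boxtimes}
\newcommand{\Top}{\textnormal{\textbf{Top}}}
\newcommand{\Set}{\textnormal{\textbf{Set}}}
\newcommand{\Vect}{\textnormal{\textbf{Vect}}}

\begin{document}

\title{\large\textbf{A general obstruction to Fubini's theorem for the Riesz paradigm}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The natural distributions on an object $X$ of a cartesian closed category are the linear functionals on the space $R^X$ of scalar functions. Lucyshyn-Wright proved that they satisfy Fubini's theorem on convergence spaces. We prove in ZFC that the theorem fails in \emph{every} cartesian closed coreflective subcategory of topological spaces, and in every Grothendieck topos whose ring of scalars satisfies a weak continuity condition or a weak differentiability condition. This answers the commutativity problem of Lawvere and Kock negatively for the standard toposes of synthetic differential geometry, algebraic geometry and condensed mathematics. We also show that the Riesz probability monad of Kristel and Peterseim is neither commutative nor strongly affine. Finally, a nonzero locally presentable additive closed category with all duals reflexive exists if and only if the measurable cardinals form a set.
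\end{abstract}

\section{Introduction}

This paper decides whether Fubini's theorem holds for distributions in the categories of spaces in common use. Let $R$ be a commutative ring in a cartesian closed category $\X$. Following Lawvere \cite{Law} and Kock \cite{Kock83}, one takes a distribution on $X$ to be a linear functional $R^X\to R$. The objects $DX$ of such functionals form the \emph{natural distribution monad} $\DD$, also called the Schwartz double-dualization monad. It is commutative in the sense of \cite{Kock70} exactly when the equation
\begin{equation}\label{eq:fubini}
\int_y\int_x f(x,y)\;d\mu\,d\nu\;=\;\int_x\int_y f(x,y)\;d\nu\,d\mu
\end{equation}
holds internally for all $\mu\in DX$, $\nu\in DY$ and $f\in R^{X\times Y}$.

Kock regarded $\DD$ as noncommutative \cite{Kock12}. Lucyshyn-Wright \cite{LW} showed, however, that $\DD$ is commutative if every $R^X$ is reflexive, and hence, by a theorem of Butzmann \cite{Bu}, that it is commutative on convergence spaces. In \cite{LWthesis} he describes the apparent noncommutativity of $\DD$ as a long-standing problem of Lawvere and Kock. Kristel and Peterseim \cite{KP} studied a version of $\DD$ for bounded functions on compactly generated weakly Hausdorff spaces. They proved that its probability submonad is commutative and strongly affine on quotients of countably based spaces, and they left open whether it is strongly affine in general.

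Our first theorem shows that no convenient category of topological spaces can take the place of convergence spaces.

\begin{Thm}\label{thm:top}
Let $\X$ be any cartesian closed coreflective subcategory of $\Top$ that contains a nonempty space, and let $R$ be the coreflection of $\RR$ or $\mathbb C$. Then $\DD$ is not commutative. If $\X$ contains the convergent sequence, then \eqref{eq:fubini} fails for two subspaces of $\omega_1$, two multiplicative functionals, and a $\{0,1\}$-valued function.
\end{Thm}

We deduce in \bref{cor:riesz} that the monad of \cite{KP} is neither commutative nor strongly affine.

The second theorem treats toposes. Its hypotheses are defined in \bref{def:conditions}. Roughly, $R$ is \emph{continuous} if no function $R^\NN\to R$ is constant on the basis vectors $e_n$ with a different value at $0$. It \emph{has a derivative} if one can differentiate at $0$, as under the Kock--Lawvere axiom. A \emph{phantom} is a scalar $a$ such that some linear functional on $R^\NN$ sends every $e_n$ to $a$. Finally, $R$ is \emph{$\bt$-reduced} if $a(c)a(c')$ is a nonzero function of $(c,c')$ whenever $a(c)$ is a nonzero function of $c$.

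\begin{Thm}\label{thm:bounded}
Let $\X$ be a Grothendieck topos or, more generally, a complete and cocomplete cartesian closed category with a small dense subcategory. Let $R$ be a nonzero commutative ring in $\X$. Then $\DD$ is not commutative in each of the following cases:
\begin{enumerate}
\item $R$ is continuous;
\item $R$ has a derivative and has no nonzero phantom;
\item $R$ has a derivative and is $\bt$-reduced;
\item there is a proper class of measurable cardinals.
\end{enumerate}
\end{Thm}

\begin{Cor}\label{cor:models}
The monad $\DD$ is not commutative in any of the following:
\begin{enumerate}
\item Johnstone's topological topos, light condensed sets, and $\kappa$-condensed sets, with $R$ any nonzero Hausdorff commutative ring;
\item diffeological spaces and Fr\"olicher spaces, with $R=\RR$;
\item the Cahiers topos, the topos $\mathscr F$ of closed ideals, the Dubuc topos $\mathscr G$, and the smooth Zariski topos $\mathscr Z$, with $R$ the smooth line;
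\item the big Zariski, \'etale and fppf toposes of a nonzero commutative ring, with $R$ the affine line.
\end{enumerate}
\end{Cor}

Some hypothesis is needed in \bref{thm:bounded}. If there is no measurable cardinal, then by \L o\'s's theorem \cite{EM} the monad $\DD$ for $(\Set,\ZZ)$ is the free abelian group monad, which is commutative. We do not classify the ringed toposes that escape all four cases.

When $R$ has a derivative, we prove in \bref{prop:converse} that the reflexivity hypothesis of \cite{LW} is necessary as well as sufficient. For additive categories we determine exactly whether that hypothesis can hold at all.

\begin{Thm}\label{thm:additive}
Consider nonzero locally presentable additive symmetric monoidal closed categories $\sL$, with unit $R$ and duals $V^*=R^V$.
\begin{enumerate}
\item If $a\otimes a\neq0$ for every nonzero morphism $a:C\to R$, then some dual in $\sL$ is not reflexive.
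\item There exists an $\sL$ in which every dual is reflexive if and only if the measurable cardinals form a set.
\end{enumerate}
\end{Thm}

The proofs share one idea. Let $S$ and $T$ be disjoint stationary subsets of $\omega_1$. A continuous real function on $S$ is eventually constant, so it has a value at infinity, and likewise for $T$. The indicator of the relation $\alpha<\beta$ is continuous on $S\times T$, which misses the diagonal. Its two iterated values at infinity are $1$ and $0$. This does not contradict \cite{LW}, because the value at infinity is not continuous for continuous convergence.

In a convenient category of topological spaces, we show that cartesian closedness itself forces the value at infinity to be continuous. In a topos we replace $\omega_1$ by a cardinal too large for the site to detect, and we rebuild $S$ and $T$ as colimits of copies of $R^\NN$. Only countably many scalars interact in each copy, so the order relation extends to these colimits by finite sums.

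Several ingredients are classical. Eventual constancy on stationary sets is well known, as is the bad behaviour of products of disjoint stationary sets (see \cite{KOT}). Non-reflexive dual abelian groups exist in ZFC, and stationary sets and ladders are standard tools in that subject; see Eda and Ohta \cite{EO} and Eklof and Mekler \cite{EM}. That work is the closest precedent for \bref{thm:additive}.1. The failure of \eqref{eq:fubini} for biduals of Banach spaces goes back to Arens \cite{Ar}, and it gives another route to \bref{cor:models}.2. Our use of Sierpi\'nski-valued function spaces is in the spirit of \cite{ELS}.

The paper has two parts. \textsc{Part} I collects what we need about distributions, stationary sets and function spaces. \textsc{Part} II gives the ladder construction, proves an abstract failure theorem \bref{thm:abstract}, and derives the results above.

\vspace{1pc}
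\begin{center}\textsc{Part I: Supporting Theory}\end{center}

\section{Notation and preliminaries on distributions}

\begin{Par}\label{par:setting}
A \emph{setting} is a locally small, complete and cocomplete symmetric monoidal closed category $(\X,\bt,I)$ together with an object $R$, of one of two kinds.
\begin{enumerate}
\item In a \emph{cartesian} setting, $\bt=\times$ and $R$ is a nonzero commutative ring object. \emph{Linear} means $R$-linear.
\item In an \emph{additive} setting, $\X$ is additive and $R=I\ne0$. Every morphism counts as linear.
\end{enumerate}
Both fall under \cite{LW}, through the free $R$-module adjunction (see \cite{LWthesis}) and the identity adjunction respectively.

We write $R^X$ for the internal hom and put $\sO(X)=\X(X,R)$. Each $\sO(X)$ is an abelian group, and $1\neq0$ in $\sO(I)$. There is a natural biadditive product
$$\sO(X)\times\sO(Y)\to\sO(X\bt Y),\qquad (a,b)\mapsto a\cdot b .$$
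We suppress unit and symmetry isomorphisms. We write $\langle\alpha<\beta\rangle$ for $1$ if $\alpha<\beta$ and for $0$ otherwise.
\end{Par}

\begin{Par}\label{par:integral}
A \emph{distribution} on $X$ is a linear morphism $\mu:R^X\to R$. For $g\in\sO(X\bt C)$, let $\mu[g]\in\sO(C)$ be the composite of the transpose $C\to R^X$ with $\mu$. This operation is additive in $g$ and natural in $C$, and $\mu[h\cdot a]=\mu[h]\cdot a$ for $h\in\sO(X)$ and $a\in\sO(C)$.

Kock's two morphisms $DX\bt DY\to D(X\bt Y)$ are the transposes of the two iterated integrals (compare \cite[9.5]{LW}). So if $\DD$ is commutative, then $\nu[\mu[f]]=\mu[\nu[f]]$ for all distributions $\mu$ on $X$ and $\nu$ on $Y$ and all $f\in\sO(X\bt Y)$. The same equation then holds for families of distributions $C\to DX$ and $C'\to DY$.
\end{Par}

\begin{Par}\label{par:stages}
A setting is \emph{bounded} if we are given a small dense full subcategory of $\X$. We call its objects \emph{stages}. Locally presentable categories, and in particular Grothendieck toposes, have such subcategories \cite{AR}.

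By density, the morphisms from stages to any object are jointly epimorphic. Also, a family of maps $\sO(X\bt C)\to\sO(C)$ that is natural in the stage $C$ is induced by a unique morphism $R^X\to R$. In a cartesian setting this morphism is linear if each of the maps is $\sO(C)$-linear.
\end{Par}

\begin{Par}
Let $N$ be the coproduct of countably many copies of $I$. Then $R^N$ is the countable power $R^\NN$, with basis vectors $e_n:I\to R^\NN$ and coordinates $x_n:R^\NN\to R$. For an infinite set $A=\{a_0<a_1<\cdots\}\subseteq\NN$, reindexing and extending by zero gives a linear morphism $\iota_A:R^\NN\to R^\NN$ with $\iota_Ae_n=e_{a_n}$.
\end{Par}

\section{Continuity, derivatives and reflexivity}

\begin{Def}\label{def:conditions}
In a bounded setting, let $C$ range over the stages.
\begin{enumerate}
\item A \emph{phantom} is an element $a\in\sO(C)$ for which there is a $\sigma\in\sO(R^\NN\bt C)$, linear in its first variable, with $\sigma(e_n,-)=a$ for all $n$.
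\item $R$ is \emph{$\bt$-reduced} if $a\cdot a\ne0$ in $\sO(C\bt C)$ for every nonzero $a\in\sO(C)$.
\end{enumerate}
The next two notions apply to cartesian settings.
\begin{enumerate}\setcounter{enumi}{2}
\item $R$ is \emph{continuous} if, whenever $g\in\sO(R^\NN\times C)$ and $g(e_n,-)=a$ for all $n$, we have $g(0,-)=a$.
\item A \emph{derivative} is a distribution $\partial$ on $R$ such that $\partial_t\,t=1$ and, internally for $h\in R^{R\times R}$ and $r,s\in R$,
$$\partial_t\,h(rt,st)=r\,\partial_t\,h(t,0)+s\,\partial_t\,h(0,t).$$
Here $\partial_t$ means that $\partial$ is applied in the variable $t$.
\end{enumerate}
Items 1 and 4 also make sense in unbounded settings, with $C$ arbitrary.
\end{Def}

\begin{Par}\label{par:d}
Under the Kock--Lawvere axiom, $g\mapsto g'(0)$ is a derivative. Given any derivative and an $R$-module $V$, define $dg(v)=\partial_t\,g(tv)$ for $g\in R^V$. Applying the defining identity to $h(t_1,t_2)=g(t_1v+t_2v')$ shows that $dg$ is linear. If $g$ is linear, then $dg=g$. Thus $d:R^V\to V^*$ is a linear retraction onto the module $V^*$ of linear functionals.
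\end{Par}

\begin{Lem}\label{lem:phantom}
If $\DD$ is commutative, then $a\cdot a=0$ for every phantom $a\in\sO(C)$.
\end{Lem}
\begin{proof}
A witness $\sigma$ for $a$ is a family of distributions $C\to DN$. We integrate the matrix $f(m,n)=\delta_{m,n}-\delta_{m+1,n}$ against two copies of this family. Each row is $e_m-e_{m+1}$ and has integral $0$, so one iterated integral is $0$. Column $0$ is $e_0$, and column $n\geq1$ is $e_n-e_{n-1}$. The column integrals therefore form the function $e_0\cdot a$, and the other iterated integral is $a\cdot a$.
\end{proof}

The next result includes a converse to \cite[Theorem 1.3]{LW}. The last step of its proof adapts the known argument that a commutative continuation monad is idempotent (see \cite{MT}).

\begin{Prop}\label{prop:converse}
In a cartesian setting in which $R$ has a derivative, the following are equivalent:
\begin{enumerate}
\item $\DD$ is commutative;
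\item $R^X$ is reflexive for every object $X$;
\item $V^*$ is reflexive for every $R$-module $V$.
\end{enumerate}
\end{Prop}
\begin{proof}
Since $R^X$ is the dual of the free module on $X$, 3 implies 2. For the rest we argue internally.

Assume 2, and fix $\nu\in DY$ and $f\in R^{X\times Y}$. The left side of \eqref{eq:fubini} is a linear functional of $\mu\in(R^X)^*$, so it equals $\mu(h)$ for a unique $h\in R^X$. Taking $\mu$ to be a Dirac functional gives $h(x)=\nu(f(x,-))$. This proves 1.

Assume 1. The canonical map $j:V^*\to V^{***}$ has a retraction $r$, given by restriction along $V\to V^{**}$. For $\phi\in V^{**}$ and $\psi\in V^{***}$, we have distributions $\phi d$ on $V$ and $\psi d$ on $V^*$ by \bref{par:d}. Apply \eqref{eq:fubini} to the evaluation map $V\times V^*\to R$. Every integrand is linear, so the two sides are $\psi(\phi)$ and $\phi(r\psi)$. Hence $jr=1$, which proves 3.
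\end{proof}

\section{Stationary sets and ladders}

\begin{Par}\label{par:stat}
Let $\lambda$ be a regular uncountable cardinal. A \emph{club} is a closed unbounded subset of $\lambda$, and a set is \emph{stationary} if it meets every club. By the theorem of Ulam and Solovay, there are two disjoint stationary sets consisting of ordinals of cofinality $\omega$ \cite[Ch.~8]{Je}. All our stationary sets will consist of such ordinals. A \emph{ladder} is a strictly increasing sequence $\eta:\NN\to\lambda$. It is a ladder \emph{on} $S$ if $\sup\eta\in S$.
\end{Par}

\begin{Lem}\label{lem:pairs}
Let $\Pi$ be a set of pairs $\alpha<\alpha'$ in $\lambda$ whose first entries are unbounded. Then there is a club in which every ordinal of cofinality $\omega$ is the supremum of a ladder $\eta$ with $(\eta(2n),\eta(2n+1))\in\Pi$ for all $n$. In particular, there is such a ladder on every stationary set.
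\end{Lem}
\begin{proof}
For each $\gamma<\lambda$ choose $(\alpha_\gamma,\alpha'_\gamma)\in\Pi$ with $\gamma<\alpha_\gamma$. The limit ordinals closed under $\gamma\mapsto\alpha'_\gamma$ form a club. If $\delta$ lies in this club and has cofinality $\omega$, choose successive pairs below $\delta$, each above the previous pair and above the next term of a fixed cofinal sequence in $\delta$.
\end{proof}

Write $\KK$ for $\RR$ or $\mathbb C$. A set $K$ of $\KK$-valued functions on a topological space is \emph{equicontinuous} if, for each point $x$ and each $\varepsilon>0$, there is a neighbourhood of $x$ on which $|g-g(x)|<\varepsilon$ for all $g\in K$.

\begin{Lem}\label{lem:eventual}
Let $S\subseteq\omega_1$ be stationary and let $J\subseteq\omega_1$ be unbounded. Let $(v_\alpha)_{\alpha\in J}$ be points of a topological space $X$ such that $(v_{\eta(n)})_n$ converges for every ladder $\eta$ on $S$ with values in $J$. Then for each equicontinuous set $K$ of functions on $X$ there is a $\gamma<\omega_1$ such that every $g\in K$ is constant on $\{v_\alpha:\alpha>\gamma\}$.
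\end{Lem}
\begin{proof}
Fix $\varepsilon>0$. Let $\Pi$ consist of the pairs $\alpha<\alpha'$ in $J$ such that $|g(v_\alpha)-g(v_{\alpha'})|>\varepsilon$ for some $g\in K$. Suppose the first entries were unbounded. Then \bref{lem:pairs} would give a ladder $\eta$ on $S$ contradicting equicontinuity at the limit of $(v_{\eta(n)})_n$. So the first entries are bounded by some $\gamma_\varepsilon<\omega_1$. Take $\gamma=\sup_n\gamma_{1/n}$.
\end{proof}

\section{Function spaces in convenient categories}

\begin{Par}\label{par:convenient}
In this section $\X$ is as in \bref{thm:top}, and $R$ is the coreflection of $\KK$. Recall that $\X$ is closed under topological sums and quotients, and that the coreflection refines the topology of a space without changing its points. Limits in $\X$ are coreflections of topological limits. Products and exponentials below are taken in $\X$. The points of $R^X$ are the continuous functions $X\to\KK$.
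\end{Par}

\begin{Prop}\label{prop:equi}
Let $X\in\X$. A function $\mu:R^X\to\KK$ is continuous if its restriction to each equicontinuous subset is continuous.
\end{Prop}
\begin{proof}
The space $E=R^X$ is Hausdorff, because point evaluations separate its points. We may assume that $E$ is not discrete. Then the Sierpi\'nski space $\Sigma$ is a quotient of $E$, so $\Sigma\in\X$.

The points of $\Sigma^E$ are the open subsets of $E$. For $Z\in\X$, the continuous maps $Z\to\Sigma^E$ correspond to the open subsets of $Z\times E$. Taking $Z=\Sigma$ shows that every open set $\U\subseteq\Sigma^E$ is upward closed under inclusion. In particular $E\in\U$ if $\U$ is nonempty.

The diagonal of $E\times E$ is closed, so $g\mapsto E\setminus\{g\}$ is a continuous map $E\to\Sigma^E$. Hence, for each nonempty open $\U$, the set
$$K_\U=\{g\in E:\ E\setminus\{g\}\notin\U\}$$
is closed in $E$.

We claim that $K_\U$ is equicontinuous. Fix $x\in X$ and $\varepsilon>0$, and put
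$$W_{y}=\{g\in E:\ |g(y)-g(x)|<\varepsilon\}\qquad(y\in X).$$
Since evaluation is continuous, so is the map $y\mapsto W_y$ from $X$ to $\Sigma^E$. As $W_x=E\in\U$, we have $W_y\in\U$ for all $y$ in some neighbourhood of $x$. For such $y$, if $g\notin W_y$ then $W_y\subseteq E\setminus\{g\}$, and so $g\notin K_\U$. Thus $K_\U\subseteq W_y$, which proves the claim.

Now let $A$ be the preimage under $\mu$ of a closed set. By hypothesis each $A\cap K_\U$ is closed in $K_\U$, and hence in $E$. Define $w:E\to\Sigma^E$ by
$$w(g)=\begin{cases}E\setminus\{g\}&\text{if }g\in A,\\ E&\text{otherwise.}\end{cases}$$
For nonempty open $\U$ we have $w^{-1}(\U)=E\setminus(A\cap K_\U)$, so $w$ is continuous. Composing $(w,1):E\to\Sigma^E\times E$ with evaluation shows that $\{g:g\in w(g)\}=E\setminus A$ is open.
\end{proof}

\begin{Cor}\label{cor:infinity}
In the situation of \bref{lem:eventual}, suppose that $X\in\X$. Then sending $g\in R^X$ to the eventual value $\lim_\alpha g(v_\alpha)$ defines a multiplicative distribution on $X$.
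\end{Cor}
\begin{proof}
The eventual value exists by \bref{lem:eventual} applied to $K=\{g\}$, and it is linear and multiplicative in $g$. On each equicontinuous set it agrees with evaluation at a single point. So it is continuous by \bref{prop:equi}.
\end{proof}

\begin{Lem}\label{lem:dichotomy}
Either the power $R^\NN$ in $\X$ is discrete, or $e_n\to0$ in $R^\NN$.
\end{Lem}
\begin{proof}
Suppose $R^\NN$ is not discrete. Translations are homeomorphisms, so $0$ is not isolated. The function $h(x)=\sum_n2^{-n-1}\min(1,|x_n|)$ is continuous and vanishes only at $0$. Divide the intervals $[2^{-k-1},2^{-k}]$, $k\ge0$, into two families according to the parity of $k$. For one of these families, say $(J_n)_n$, the point $0$ lies in the closure of $\bigcup_nh^{-1}(J_n)$.

Choose continuous functions $\gamma_n:[0,1]\to\KK$ that equal $1$ on $J_n$ and vanish at $0$ and on all other $J_m$. The morphism $(\gamma_nh)_n:R^\NN\to R^\NN$ fixes $0$ and sends $h^{-1}(J_n)$ to $e_n$. So $0$ lies in the closure of $\{e_n:n\in\NN\}$. Applying $\iota_A$ shows that $0$ lies in the closure of $\{e_n:n\in A\}$ for every infinite $A$. This means that $e_n\to0$.
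\end{proof}

\vspace{1pc}
\begin{center}\textsc{Part II: Ladders and Fubini}\end{center}

\section{The ladder construction}

We work in an arbitrary setting \bref{par:setting}.

\begin{Def}\label{def:test}
A \emph{test sequence} consists of
\begin{enumerate}
\item an object $P$, a function $p\in\sO(P)$, and a distribution $\pi$ on $P$ with $\pi[p]=1$;
\item an object $L$, morphisms $j_n:P\to L$, and functions $u,x_n\in\sO(L)$ for $n\in\NN$, such that $uj_n=p$ and $x_mj_n=\delta_{m,n}\,p$.
\end{enumerate}
For $g\in\sO(L\bt C)$, put $g_n=\pi[g(j_n\bt C)]\in\sO(C)$. In a bounded setting, the test sequence is \emph{convergent} if the following holds for every stage $C$ and every such $g$: if $g_{2n}=a$ and $g_{2n+1}=b$ for all $n$, then $a=b$.
\end{Def}

\begin{Exa}\label{exa:points}
In a cartesian setting, let $P$ be the terminal object, with $p=1$ and $\pi$ the Dirac functional. Take $L=R^\NN$, $j_n=e_n$ and $u=1$, with the $x_n$ the coordinates. This test sequence is convergent if $R$ is continuous. Indeed, composing $g$ with $\iota_A$, for $A$ the even and then the odd numbers, gives $a=g(0,-)=b$.
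\end{Exa}

\begin{Exa}\label{exa:linear}
Let $L=R^\NN\oplus R$, with coordinates $x_n$ and $u$. Let $P=R$ and $p=1_R$, and let $j_n:R\to L$ be the linear map sending $1$ to $(e_n,1)$. In an additive setting let $\pi$ be the canonical isomorphism $R^R\to R$. In a cartesian setting with a derivative let $\pi=\partial$.

In both cases $g_n=\sigma(e_n,-)+w$, where $\sigma$ is linear in its first variable and $w\in\sO(C)$. Here $\sigma$ and $w$ are the two components of $g$ in the additive case, and of $dg$ in the cartesian case. If $g_{2n}=a$ and $g_{2n+1}=b$ for all $n$, then composing $\sigma$ with the maps $\iota_A$ shows that $a-w$ and $b-w$ are phantoms. So this test sequence is convergent if there is no nonzero phantom.
\end{Exa}

\begin{Par}\label{par:ladder}
Fix a test sequence, a regular uncountable cardinal $\lambda$, and a set $S\subseteq\lambda$. The \emph{ladder object} $X_S$ is the colimit that is universal for morphisms
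$$v_\alpha:P\to X_S\quad(\alpha<\lambda),\qquad w_\eta:L\to X_S\quad(\eta\text{ a ladder on }S)$$
satisfying $w_\eta j_n=v_{\eta(n)}$. We call these morphisms the \emph{pieces} of $X_S$. Since $\bt$ preserves colimits in each variable, a function on $X_S\bt X_T$ amounts to a compatible family of functions on products of pieces.

For $\beta<\lambda$, define the \emph{step function} $\varphi_\beta\in\sO(X_S)$ by
$$\varphi_\beta v_\alpha=\langle\alpha<\beta\rangle\,p,\qquad
\varphi_\beta w_\eta=\begin{cases}\sum_{\eta(n)<\beta}x_n&\text{if }\beta<\sup\eta,\\ u&\text{if }\beta\geq\sup\eta.\end{cases}$$
The sum is finite. In either case $\varphi_\beta w_\eta j_n=\langle\eta(n)<\beta\rangle\,p$, so $\varphi_\beta$ is well defined.
\end{Par}

\begin{Prop}\label{prop:order}
If $S\cap T=\emptyset$, there is an $f\in\sO(X_S\bt X_T)$ such that
$$f(v_\alpha\bt v_\beta)=\langle\alpha<\beta\rangle\;p\cdot p\qquad(\alpha,\beta<\lambda).$$
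\end{Prop}
\begin{proof}
Let $q$ be a piece of $X_S$ and let $\zeta$ be a ladder on $T$. We first show that the sequence $(\varphi_{\zeta(m)}q)_m$ is eventually constant. This is clear if $q=v_\alpha$. If $q=w_\eta$, then $\sup\eta\ne\sup\zeta$ because $S$ and $T$ are disjoint. When $\sup\eta<\sup\zeta$, the sequence is eventually $u$. When $\sup\eta>\sup\zeta$, it is eventually the finite sum of those $x_n$ with $\eta(n)<\sup\zeta$.

Let $c_{q,\zeta}$ be the eventual value, and define
\begin{align*}
f(q\bt v_\beta)&=(\varphi_\beta q)\cdot p,\\
f(q\bt w_\zeta)&=c_{q,\zeta}\cdot u+\sum_m\,(\varphi_{\zeta(m)}q-c_{q,\zeta})\cdot x_m .
\end{align*}
The sum has only finitely many nonzero terms. Composing the second formula with $j_m$ in the second variable gives $(\varphi_{\zeta(m)}q)\cdot p$, which is the first formula for $\beta=\zeta(m)$. In the first variable, $w_\eta j_n=v_{\eta(n)}$ implies $c_{w_\eta,\zeta}\,j_n=c_{v_{\eta(n)},\zeta}$. So both formulas for $q=w_\eta$ restrict along $j_n$ to those for $q=v_{\eta(n)}$. The family is therefore compatible, and it defines $f$.
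\end{proof}

\section{The abstract failure theorem}

\begin{Prop}\label{prop:limit}
Suppose given a convergent test sequence in a bounded setting. Let $\lambda$ be regular and uncountable, with $\lambda>|\sO(C)|$ for all stages $C$, and let $S\subseteq\lambda$ be stationary. Then there is a distribution $\mu_S$ on $X_S$ with the following property. For any object $C$ and any $g\in\sO(X_S\bt C)$, if the sequence
$$a_\alpha=\pi[g(v_\alpha\bt C)]\qquad(\alpha<\lambda)$$
is eventually constant, then $\mu_S[g]$ is its eventual value.
\end{Prop}
\begin{proof}
First let $C$ be a stage. The sequence $(a_\alpha)$ takes fewer than $\lambda$ values, so some value is taken unboundedly often. Suppose that $a$ and $b$ are both taken unboundedly often. By \bref{lem:pairs} there is a ladder $\eta$ on $S$ with $a_{\eta(2n)}=a$ and $a_{\eta(2n+1)}=b$ for all $n$. Convergence, applied to $g(w_\eta\bt C)$, gives $a=b$. So all values but one are taken only boundedly often. As $\lambda$ is regular, $(a_\alpha)$ is eventually constant.

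Each $a_\alpha$ is natural in $C$ and, in the cartesian case, $\sO(C)$-linear in $g$. The same is then true of the eventual value, which therefore defines a distribution $\mu_S$ by \bref{par:stages}. For an arbitrary object $C$, the asserted equation holds after restriction along every morphism from a stage to $C$, and hence it holds.
\end{proof}

\begin{Thm}\label{thm:abstract}
If a bounded setting has a convergent test sequence, then there are objects $X,Y$, distributions $\mu$ on $X$ and $\nu$ on $Y$, and a function $f\in\sO(X\bt Y)$ such that
$$\mu[\nu[f]]=1\qquad\text{and}\qquad\nu[\mu[f]]=0 .$$
In particular, $\DD$ is not commutative.
\end{Thm}
\begin{proof}
Choose $\lambda$ as in \bref{prop:limit} and disjoint stationary sets $S,T\subseteq\lambda$. Take $X=X_S$, $Y=X_T$, $\mu=\mu_S$ and $\nu=\mu_T$, with $f$ as in \bref{prop:order}. Integrating either variable of $f(v_\alpha\bt v_\beta)$ against $\pi$ gives $\langle\alpha<\beta\rangle\,p$.

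For fixed $\alpha$, this is eventually $p$ as $\beta$ increases. By naturality and \bref{prop:limit}, $\nu[f]\,v_\alpha=p$ for every $\alpha$. Hence $\mu[\nu[f]]=\pi[p]=1$.

For fixed $\beta$, it is eventually $0$ as $\alpha$ increases. So $\mu[f]\,v_\beta=0$ for every $\beta$, and $\nu[\mu[f]]=0$.
\end{proof}

\begin{Cor}\label{cor:reduced}
Suppose that a bounded setting is additive, or is cartesian with a derivative. If $\DD$ is commutative, then there is a nonzero phantom $a$, and $a\cdot a=0$.
\end{Cor}
\begin{proof}
A nonzero phantom exists by \bref{exa:linear} and \bref{thm:abstract}. Now apply \bref{lem:phantom}.
\end{proof}

For completeness we record the easy large-cardinal case.

\begin{Prop}\label{prop:measurable}
If there is a proper class of measurable cardinals, then $\DD$ is not commutative in any bounded setting.
\end{Prop}
\begin{proof}
Choose a measurable cardinal $\kappa$ with $\kappa>|\sO(C)|$ for all stages $C$, and a nonprincipal $\kappa$-complete ultrafilter on $\kappa$. Let $X$ be the coproduct of $\kappa$ copies of $I$. An element of $\sO(X\bt C)=\sO(C)^\kappa$ is constant on a member of the ultrafilter. By \bref{par:stages}, this constant defines a distribution on $X$. Members of the ultrafilter are unbounded, so the two iterated integrals of $\langle\alpha<\beta\rangle$ are $1$ and $0$.
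\end{proof}

\begin{proof}[Proof of Theorem \bref{thm:bounded}]
Case 1 follows from \bref{exa:points} and \bref{thm:abstract}. Cases 2 and 3 follow from \bref{cor:reduced}, and case 4 from \bref{prop:measurable}.
\end{proof}

\section{Fubini in categories of topological spaces}

\begin{proof}[Proof of Theorem \bref{thm:top}]
We use the alternative in \bref{lem:dichotomy}. Suppose first that $R^\NN$ is discrete. Extend the summation of finitely supported sequences to a linear functional on $\KK^\NN$. This functional is a morphism of $\X$, so $1$ is a phantom. By \bref{lem:phantom}, $\DD$ is not commutative.

Suppose instead that $e_n\to0$. Choose disjoint stationary sets $S,T\subseteq\omega_1$, and form $X_S$ and $X_T$ in $\X$ from the test sequence \bref{exa:points}. For each ladder $\eta$ on $S$, the points $v_{\eta(n)}=w_\eta(e_n)$ converge to $w_\eta(0)$. The same holds for $T$. By \bref{cor:infinity}, the eventual values along $(v_\alpha)_{\alpha<\omega_1}$ are distributions on $X_S$ and on $X_T$. The function $f$ of \bref{prop:order} satisfies $f(v_\alpha,v_\beta)=\langle\alpha<\beta\rangle$, so its iterated integrals are
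$$\lim_\alpha\lim_\beta\,\langle\alpha<\beta\rangle=1\qquad\text{and}\qquad\lim_\beta\lim_\alpha\,\langle\alpha<\beta\rangle=0 .$$

Finally, suppose that $\X$ contains the convergent sequence. Then it contains all first countable spaces, including the subspaces $S$ and $T$ of $\omega_1$. Apply \bref{cor:infinity} with $X=J=S$ and $v_\alpha=\alpha$. This shows that the eventual value is a multiplicative distribution on $S$, and likewise on $T$. The function $\langle\alpha<\beta\rangle$ is locally constant on $S\times T$, and the same computation applies.
\end{proof}

\begin{Lem}\label{lem:diagonal}
Let $T\subseteq\omega_1$ be stationary. If $g:T\times T\to\KK$ is continuous and vanishes on the diagonal, then $\lim_\alpha\lim_\gamma g(\alpha,\gamma)=0$.
\end{Lem}
\begin{proof}
The iterated limit $a$ exists by \bref{cor:infinity}, applied in compactly generated spaces. The pairs $\alpha<\gamma$ in $T$ with $g(\alpha,\gamma)=a$ have unbounded first entries. By \bref{lem:pairs}, a sequence of such pairs converges to $(\delta,\delta)$ for some $\delta\in T$. Hence $a=g(\delta,\delta)=0$.
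\end{proof}

\begin{Par}
The \emph{Riesz probability monad} $\mathcal P$ of \cite{KP} lives on compactly generated weakly Hausdorff spaces. The points of $\mathcal PX$ are the positive normalized continuous functionals on the space $C_b(X)$ of bounded continuous functions. The inclusion $C_b(X)\to R^X$ is continuous, so every positive normalized distribution on $X$ gives a point of $\mathcal PX$.

If $\mathcal P$ is \emph{strongly affine} \cite{Ja}, then every $\rho\in\mathcal P(X\times Y)$ whose first marginal is a Dirac measure $\delta_x$ has the form $\delta_x\otimes\nu$. The following answers the question left open in \cite[\S1.2.3]{KP}.
\end{Par}

\begin{Cor}\label{cor:riesz}
The Riesz probability monad is neither commutative nor strongly affine.
\end{Cor}
\begin{proof}
Weakly Hausdorff spaces are closed under products and exponentials in compactly generated spaces. So the example on $S\times T$ above is available. Its functionals are positive and normalized and its integrand is bounded, so $\mathcal P$ is not commutative.

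Next let $X$ be the exponential $\{0,1\}^S$. For $\alpha,\gamma\in T$, let $b(\alpha,\gamma)\in X$ be the indicator of $\{\beta\in S:\alpha<\beta<\gamma\}$. The map $b:T\times T\to X$ is continuous, because its transpose is locally constant on $T\times T\times S$. For $g\in R^{X\times S}$, put
$$\rho(g)=\lim_{\alpha\in T}\;\lim_{\beta\in S}\;\lim_{\gamma\in T}\;g(b(\alpha,\gamma),\beta).$$
As an iterated integral against positive normalized distributions, $\rho$ is itself such a distribution.

For $h\in R^X$, apply \bref{lem:diagonal} to $h(b(\alpha,\gamma))-h(0)$. This shows that the first marginal of $\rho$ is $\delta_0$. But the evaluation function $X\times S\to\{0,1\}$ has integral $1$ against $\rho$, and integral $0$ against every $\delta_0\otimes\nu$.
\end{proof}

\section{Fubini in the standard models}

\begin{proof}[Proof of Corollary \bref{cor:models}]
In the first three cases we show that $R$ is continuous. Let $g\in\sO(R^\NN\times C)$, with $C$ a stage, and suppose $g(e_n,-)=a$ for all $n$. After subtracting $g(0,-)$ we may assume $g(0,-)=0$, and we must show that $a=0$.

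\emph{Case 1.} See \cite{Jo,Sch} for these toposes. The stages are compact spaces, and the elements of $\sO(C)$ are determined by their values at points. The convergent sequence $\NN\cup\{\infty\}$ is a stage, and it maps to $R^\NN$ by $n\mapsto e_n$ and $\infty\mapsto0$. So $g(e_n,c)\to g(0,c)$ for every point $c$ of $C$. As $R$ is Hausdorff, $a=0$.

\emph{Case 2.} Take the spaces $\RR^k$ as stages. Put $t_n=1/(n+1)$, and choose $\xi_n\in C^\infty(\RR)$ vanishing near $0$ with $\xi_n(t_m)=\delta_{m,n}$. Then $\xi=(\xi_n):R\to R^\NN$ satisfies $\xi(t_n)=e_n$ and $\xi(0)=0$. The function $g(\xi(t),c)$ is smooth, hence continuous at $t=0$. So $a=0$.

\emph{Case 3.} These toposes are defined by subcanonical sites that contain the line and are closed under finite products \cite{Du,MR}. A stage $C$ is dual to a $C^\infty$-ring $C^\infty(\RR^k)/\mathfrak a$. With $\xi$ as before, the morphism $g(\xi\times C):R\times C\to R$ is represented by some $H\in C^\infty(\RR\times\RR^k)$. Choosing a representative of $a$, we have
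$$H(t_n,-)\equiv a\quad\text{and}\quad H(0,-)\equiv0\pmod{\mathfrak a}.$$
For $\mathscr F$ and the Cahiers topos, $\mathfrak a$ is closed in the Fr\'echet topology. Since $H(t_n,-)\to H(0,-)$, we get $a\in\mathfrak a$.

For $\mathscr Z$ and $\mathscr G$, let $\mathfrak m\subseteq C^\infty(\RR)$ be the ideal of functions vanishing near $0$. The dual $\Delta$ of $C^\infty(\RR)/\mathfrak m$ is a stage. Each $\xi_n$ lies in $\mathfrak m$, so $\xi$ restricts to $0$ on $\Delta$. Hence $H$ restricts to $0$ on $\Delta\times C$.

In $\mathscr Z$ this says that $H$ is a finite combination of elements of $\mathfrak a$ and $\mathfrak m$, with coefficients in $C^\infty(\RR\times\RR^k)$. So $H(t_n,-)\in\mathfrak a$ for large $n$, and therefore $a\in\mathfrak a$.

In $\mathscr G$ it says that, for each common zero $y$ of $\mathfrak a$, the function $H$ is such a combination near $(0,y)$. Taking $n$ large, we find that the germ of $a$ at $y$ lies in the ideal of germs of $\mathfrak a$. As $\mathfrak a$ is germ-determined, $a\in\mathfrak a$.

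\emph{Case 4.} Here we use \bref{thm:bounded}.2. The stages are the spectra of finitely presented algebras $A$, with $\sO(C)=A$ and $\sO(R\times C)=A[t]$. Taking the coefficient of $t$ is a derivative.

Let $\sigma$ witness a phantom $a\in A$. At the stage $A[t]$, apply $\sigma$ to the sequence $(t^n)_n$, obtaining a polynomial $s\in A[t]$. For each $m$ this sequence has the form $\sum_{n<m}t^ne_n+t^my$ with $y\in A[t]^\NN$. By linearity,
$$s\equiv a(1+t+\dots+t^{m-1})\pmod{t^m}.$$
So every coefficient of the polynomial $s$ equals $a$, and $a=0$.
\end{proof}

\section{Reflexive duals and measurable cardinals}

In an additive setting, $\DD$ is the double-dualization monad. A locally presentable category is complete and well-powered, so \cite[Theorem 1.3]{LW} applies to it: if every dual is reflexive, then $\DD$ is commutative.

\begin{proof}[Proof of Theorem \bref{thm:additive}]
By this observation, part 1 follows from \bref{cor:reduced}, and the ``only if'' half of part 2 follows from \bref{prop:measurable}.

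Conversely, suppose that the measurable cardinals form a set, and let $k$ be a field. By a theorem of Isbell (see \cite[\S4]{ABCPR}), the category $\Vect$ of $k$-vector spaces has a small codense full subcategory $\W$. We may assume that $k\in\W$. Thus every family of maps $\Vect(X,W)\to\Vect(Y,W)$ that is natural in $W\in\W$ comes from a unique linear map $Y\to X$.

Let $\K$ be the Chu category of $(\Vect,k)$ \cite{Ba}. Its objects are pairs $(A,X)$ of vector spaces with an arbitrary bilinear form $A\times X\to k$. A morphism $(A,X)\to(B,Y)$ is an adjoint pair of linear maps $A\to B$ and $Y\to X$. The category $\K$ is additive, cocomplete and symmetric monoidal closed. Its unit is $R=(k,k)$, and $(A,X)^*=(X,A)$, so every object is reflexive.

We claim that $R$ and the objects $(0,W)$, for $W\in\W$, span an additively dense subcategory. We have
$$\K(R,(A,X))=A,\qquad\K((0,W),(A,X))=\Vect(X,W).$$
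So an additive natural transformation between the restricted hom-functors of $(A,X)$ and $(B,Y)$ gives a linear map $A\to B$. By codensity it also gives a linear map $Y\to X$. Naturality along the morphism $(0,k)\to R$ given by $1_k$ says exactly that these two maps are adjoint. This proves the claim.

Let $\A$ be a small full subcategory of $\K$ that contains these objects and is closed under $\otimes$. It is again dense \cite[Theorem 5.13]{Ke}. Let $\sL$ be the category of additive presheaves on $\A$, with Day's convolution product \cite{Day}. It is locally presentable, additive and symmetric monoidal closed.

The restricted Yoneda functor $Q:\K\to\sL$ is fully faithful, and it sends $R$ to the unit of $\sL$. Its left adjoint $M$ is strong monoidal \cite{IK}. Consequently there are canonical isomorphisms $(QZ)^V\cong Q(Z^{MV})$ for $V\in\sL$ and $Z\in\K$. In particular $V^*\cong Q((MV)^*)$, so every dual lies in the essential image of $Q$.

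Since $MQ\cong1$, the same isomorphisms show that $Q$ preserves internal homs. So $Q$ carries the canonical morphism $Z\to Z^{**}$ to the canonical morphism $QZ\to(QZ)^{**}$, which is therefore invertible. Hence every dual in $\sL$ is reflexive.
\end{proof}

\begin{Rem}
Part 1 applies to the modules over any nonzero reduced commutative ring in any Grothendieck topos. Each such ring therefore has a non-reflexive dual module. Part 2 shows that the hypothesis of part 1 cannot be dropped in ZFC, provided ZFC is consistent.
\end{Rem}

\end{document}
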